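\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{op}[theorem]{Open Question}

\newcommand{\Poiss}{\operatorname{Poiss}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\id}{\mathrm{id}}

\title{An Elementary Proof of the Limit Profile of\\ Star Transpositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Nestoridi's theorem that after $n\log n+cn$ star transpositions, the total variation distance from uniform tends to $d_{\textup{T.V.}}(\Poiss(1+e^{-c}),\Poiss(1))$. We use no representation theory and no comparison with another shuffle. Instead we compute the transition probabilities exactly, by a counting formula of Goulden and Jackson that we reprove with a rank-one determinant identity. The same computation gives the limit profile in separation distance.
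\end{abstract}

\section{Introduction}

Many card shuffles stay far from uniform for a long time and then mix within a much shorter window. This behavior is called cutoff, and the function that describes the distance to uniformity inside the window is the limit profile. For the riffle shuffle, Bayer and Diaconis \cite{BaD} read the profile off an exact formula for the probability of each arrangement. For transposition shuffles, profiles have instead been found through the representation theory of $S_n$. The purpose of this paper is to show that star transpositions can be treated in the first way, and that the resulting proof is very short.

We begin with the definitions. Write $[n]=\{1,\ldots,n\}$ and $\tau_j=(1\,j)$, with $\tau_1=\id$. Permutations are multiplied by composing maps, so that $(\sigma\tau)(i)=\sigma(\tau(i))$. The star transposition shuffle is the walk on $S_n$ that moves from $x$ to $x\tau_j$, where $j$ is uniform in $[n]$. Let $P$ be its transition matrix and let $\pi$ be the uniform measure on $S_n$. Starting from $x$, the total variation distance at time $t$ is
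\[
d_x(t)=\Vert P^t(x,\cdot)-\pi\Vert_{\textup{T.V.}}=\sum_{y\in S_n}\bigl(\pi(y)-P^t(x,y)\bigr)_+ ,
\]
where $a_+=\max\{a,0\}$. Since $P^t(x,y)=P^t(\id,x^{-1}y)$, this distance does not depend on $x$.

Diaconis and Shahshahani \cite{DiaSha} established cutoff for random transpositions, and Teyssier \cite{Teyssier} found its profile. His result has since been extended to other conjugacy classes \cite{NT,Teyssier2}, and Jain and Sawhney \cite{JS} gave it a simpler proof, which still relies on the character estimates of \cite{DiaSha}. The spectrum of star transpositions is due to Flatto, Odlyzko and Wales \cite{FOW}, and Diaconis \cite{SFlour} deduced cutoff at time $n\log n$. The profile was determined by Nestoridi \cite{N}.

\begin{theorem}[Nestoridi \cite{N}]\label{star}
Let $c\in\mathbb R$ and let $t=t_n$ be integers with $t=n(\log n+c+o(1))$. Then, for any starting points $x\in S_n$,
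\[
\lim_{n\to\infty}d_x(t)=d_{\textup{T.V.}}\bigl(\Poiss(1+e^{-c}),\Poiss(1)\bigr).
\]
\end{theorem}

The proof in \cite{N} diagonalizes star transpositions and random transpositions simultaneously, compares the two spectra using the hook length formula and the branching rule, and then applies Teyssier's theorem. Arfaee and Nestoridi \cite{AN} extended this comparison to other sums of Jucys--Murphy elements. Jain and Nestoridi \cite{JN} made it quantitative and combined it with \cite{JS}, which gives another derivation of Theorem \ref{star}. Each of these arguments needs the spectra of both shuffles and a theorem on the limiting behavior of random transpositions.

Our proof takes two facts for granted: the identity $\det(I+uv^{\mathsf T})=1+v^{\mathsf T}u$, and the Poisson limit for the number of fixed points of a uniform permutation. It rests on counting the trajectories that touch a prescribed set of positions.

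\begin{definition}
Let $A\subseteq[n]$ contain $1$, let $m=|A|$, and let $\sigma$ be a permutation of $A$. We denote by $w_t(\sigma)$ the number of words $(a_1,\ldots,a_t)\in A^t$ that contain every letter of $A\setminus\{1\}$ and satisfy $\tau_{a_1}\cdots\tau_{a_t}=\sigma$. We also set
\[
p_\sigma(q)=(1-q)^{m-2}\prod_{C}\bigl(1-q^{|C|}\bigr),
\]
where $C$ runs over the cycles of $\sigma$ in $A$, including those of length one. This is a polynomial of degree $2m-2$, equal to $1$ when $m=1$.
\end{definition}

The main lemma expresses $w_t(\sigma)$ through the coefficients of $p_\sigma$. We use the convention $0^0=1$.

\begin{lemma}\label{main}
Let $\sigma$ be as above and write $p_\sigma(q)=\sum_{k=0}^{2m-2}b_kq^k$. For every $t\geq0$,
\[
w_t(\sigma)=\frac1{m!}\sum_{k=0}^{2m-2}b_k\,(m-k)^t .
\]
\end{lemma}

Lemma \ref{main} is not new. After allowing for the letter $1$, it is equivalent to Goulden and Jackson's formula for transitive star factorizations \cite{GJ}, which extends work of Pak \cite{Pak} and of Irving and Rattan \cite{IR} on factorizations of minimal length. F\'eray \cite{Feray} gave an algebraic proof of the formula, and Campion Loth and Rattan \cite{CLR} explained combinatorially why the count depends only on the cycle type. We prove the lemma in full. The recursion that we start from is the one in \cite{GJ}, but their join--cut analysis and partial differential equation are replaced by a few lines of linear algebra. The determinant that we use is the generating function for the characters of the exterior powers of the permutation representation, and the closely related hook characters were applied to transposition walks by Alon and Kozma \cite{AK}. To our knowledge, the formula of \cite{GJ} has not been used before to study the mixing of this shuffle.

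Lemma \ref{main} leads to a pointwise limit for the transition probabilities, from which Theorem \ref{star} follows at once. Let $\fix(\sigma)$ be the number of fixed points of $\sigma$ other than $1$.

\begin{theorem}\label{local}
Let $c$ and $t$ be as in Theorem \ref{star}, put $\theta=e^{-c}$, and fix an integer $f\geq0$. Uniformly over $\sigma\in S_n$ with $\fix(\sigma)=f$,
\[
n!\,P^t(\id,\sigma)\longrightarrow e^{-\theta}(1+\theta)^f\qquad\text{as }n\to\infty .
\]
\end{theorem}

The limit is the density of $\Poiss(1+\theta)$ with respect to $\Poiss(1)$, the function that also governs random transpositions \cite{Teyssier}. To reach it we split the walk according to its set of untouched positions, as is done in \cite{JS,JN}.

Section \ref{lemma} proves Lemma \ref{main}, and Section \ref{asym} evaluates the formula in the cutoff window. Theorems \ref{local} and \ref{star} are deduced in Section \ref{st}, together with the separation profile. Section \ref{op} contains two questions.

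\section{The proof of the main lemma}\label{lemma}

\begin{proof}[Proof of Lemma \ref{main}]
Take a word counted by $w_{t+1}(\sigma)$ and delete its last letter $j$. What remains has product $\sigma\tau_j$. If $j=1$, or if $j$ still occurs, the shorter word is counted by $w_t(\sigma\tau_j)$. Otherwise $\sigma\tau_j$ fixes $j$, which means that $j=\sigma(1)\neq1$. The shorter word is then counted by $w_t(\sigma^-)$, where $\sigma^-$ is the restriction of $\sigma\tau_j$ to $A\setminus\{j\}$. Note that $\sigma^-$ is obtained from $\sigma$ by erasing $j$ from the cycle of $1$. Appending $j$ reverses both constructions, so
\begin{equation}\label{rec}
w_{t+1}(\sigma)=\sum_{j\in A}w_t(\sigma\tau_j)+w_t(\sigma^-).
\end{equation}
Here and below, a term involving $\sigma^-$ is read as zero when $\sigma(1)=1$.

Define
\[
F_\sigma(s)=\frac{e^{ms}}{m!}\,p_\sigma(e^{-s})=\frac1{m!}\sum_k b_k\,e^{(m-k)s}.
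\]
The lemma asserts that $w_t(\sigma)=F_\sigma^{(t)}(0)$. For $t=0$, both sides equal $1$ if $m=1$ and $0$ otherwise. By \eqref{rec} and induction on $t$, for all $A$ and $\sigma$ at once, it is enough to show that
\begin{equation}\label{ode}
F_\sigma'=\sum_{j\in A}F_{\sigma\tau_j}+F_{\sigma^-}.
\end{equation}
Both sides are entire functions, so we may assume that $s>0$. Put $q=e^{-s}$ and $h=q/(1-q)$.

Let $\Pi$ be the matrix with $\Pi e_i=e_{\sigma(i)}$ for $i\in A$. Then $\det(I-q\Pi)=\prod_C(1-q^{|C|})$. Consider
\[
R=(I-q\Pi)^{-1}q\Pi=\sum_{k\geq1}q^k\Pi^k .
\]
Every row and every column of $R$ has sum $h$, and $R_{ii}=q^{|C|}/(1-q^{|C|})$ when $i$ lies in the cycle $C$. We now divide each of the three parts of \eqref{ode} by $F_\sigma$.

First, logarithmic differentiation gives
\begin{equation}\label{one}
\frac{F_\sigma'}{F_\sigma}=m+(m-2)h+\sum_C\frac{|C|\,q^{|C|}}{1-q^{|C|}}=m+(m-2)h+\tr R .
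\end{equation}

Second, the matrix of $\tau_j$ is $I-vv^{\mathsf T}$ with $v=e_1-e_j$, and this remains true for $j=1$. Since $I-q\Pi(I-vv^{\mathsf T})=(I-q\Pi)(I+Rvv^{\mathsf T})$, taking determinants shows that $F_{\sigma\tau_j}/F_\sigma=1+v^{\mathsf T}Rv$. Hence
\begin{equation}\label{two}
\sum_{j\in A}\frac{F_{\sigma\tau_j}}{F_\sigma}=\sum_{j\in A}\bigl(1+R_{11}-R_{1j}-R_{j1}+R_{jj}\bigr)=m+mR_{11}-2h+\tr R .
\end{equation}

Third, let $\ell$ be the length of the cycle of $\sigma$ that contains $1$. Passing to $\sigma^-$ lowers both $m$ and $\ell$ by one, so
\begin{equation}\label{three}
\frac{F_{\sigma^-}}{F_\sigma}=\frac{mq}{1-q}\cdot\frac{1-q^{\ell-1}}{1-q^{\ell}}=m\,(h-R_{11}).
\end{equation}
This also holds for $\ell=1$, when all three expressions vanish. The sum of \eqref{two} and \eqref{three} is \eqref{one}, which proves \eqref{ode}.
\end{proof}

\begin{example}
For the identity of $A=\{1,2,3\}$ we have $p_\sigma(q)=(1-q)^4$, and the lemma gives $w_4(\sigma)=(81-64+6-0+1)/6=4$. The four words are $2233$, $3322$, $2332$ and $3223$.
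\end{example}

\section{The formula in the cutoff window}\label{asym}

Lemma \ref{main} says that $m!\,w_t(\sigma)/m^t=\sum_kb_k(1-k/m)^t$. Replacing $(1-k/m)^t$ by $e^{-kt/m}$ turns this sum into $p_\sigma(e^{-t/m})$, which is an explicit product. The next lemma justifies the replacement.

\begin{lemma}\label{window}
Let $m\to\infty$, let $t=m(\log m+c+o(1))$, and put $\theta=e^{-c}$. Uniformly over permutations $\sigma$ of a set of size $m$ containing $1$,
\[
\frac{m!}{m^t}\,w_t(\sigma)=\exp\Bigl(-\theta-\theta\,\frac{\fix(\sigma)}m\Bigr)+o(1).
\]
\end{lemma}

\begin{proof}
Put $q=e^{-t/m}$, so that $mq\to\theta$. All roots of $p_\sigma$ lie on the unit circle and $p_\sigma(0)=1$. Therefore
\[
|b_k|\leq\binom{2m-2}{k}\leq\frac{(2m)^k}{k!}.
\]
For $0\leq y\leq1$ we have $e^{-y}(1-y^2)\leq1-y\leq e^{-y}$ and $(1-y^2)^t\geq1-ty^2$. Taking $y=k/m$ gives
\[
\bigl|(1-k/m)^t-q^k\bigr|\leq\frac{tk^2}{m^2}\,q^k\qquad\text{for }0\leq k\leq m .
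\]
For $m<k\leq2m-2$ we have $|1-k/m|=1-(2m-k)/m$, so $|1-k/m|^t$ and $q^k$ are both at most $q^{2m-k}$. Summing over $k$ in Lemma \ref{main}, we obtain
\[
\Bigl|\frac{m!}{m^t}\,w_t(\sigma)-p_\sigma(q)\Bigr|\leq\frac t{m^2}\sum_{k\geq0}k^2\,\frac{(2mq)^k}{k!}+2q^2(1+q)^{2m-2}=O\Bigl(\frac{\log m}m\Bigr),
\]
because $mq$ is bounded. Finally,
\[
p_\sigma(q)=(1-q)^{m+\fix(\sigma)+O(1)}\prod_{|C|\geq2}\bigl(1-q^{|C|}\bigr).
\]
The product lies between $1-mq^2$ and $1$, so it tends to $1$. The first factor equals $\exp(-\theta-\theta\fix(\sigma)/m)+o(1)$. All of these estimates are uniform in $\sigma$.
\end{proof}

\section{Star transpositions}\label{st}

\begin{proof}[Proof of Theorem \ref{local}]
The number $n^tP^t(\id,\sigma)$ counts the words in $[n]^t$ with product $\sigma$. Sort these words by the set $U$ of letters in $\{2,\ldots,n\}$ that they omit. Every omitted letter is fixed by $\sigma$. Writing $m=n-|U|$, we get
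\begin{equation}\label{split}
n!\,P^t(\id,\sigma)=\sum_U\Bigl[\frac{n!}{m!}\Bigl(\frac mn\Bigr)^t\Bigr]\Bigl[\frac{m!}{m^t}\,w_t\bigl(\sigma|_{[n]\setminus U}\bigr)\Bigr],
\end{equation}
where $U$ runs over the sets of fixed points of $\sigma$ that do not contain $1$.

If $\fix(\sigma)=f$, there are $2^f$ terms. Consider one with $|U|=u$. Its first bracket is asymptotic to $n^ue^{-ut/n}$, and so tends to $\theta^u$. Since $t=m(\log m+c+o(1))$, Lemma \ref{window} shows that its second bracket tends to $e^{-\theta}$, uniformly in $\sigma$. Thus \eqref{split} tends to $\sum_u\binom fu\theta^ue^{-\theta}=e^{-\theta}(1+\theta)^f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{star}]
We have
\[
d_x(t)=\sum_{f\geq0}\ \sum_{\sigma:\ \fix(\sigma)=f}\frac1{n!}\bigl(1-n!\,P^t(\id,\sigma)\bigr)_+ .
\]
The inner sum is at most $\pi(\fix=f)\leq\binom{n-1}f\frac{(n-f)!}{n!}\leq\frac1{f!}$. The number of fixed points of a uniform permutation converges in law to $\Poiss(1)$ \cite[Chapter IV]{Feller}, and $1$ is fixed with probability $1/n$. Hence $\pi(\fix=f)\to e^{-1}/f!$. By Theorem \ref{local} and dominated convergence,
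\[
d_x(t)\longrightarrow\sum_{f\geq0}\frac{e^{-1}}{f!}\bigl(1-e^{-\theta}(1+\theta)^f\bigr)_+=\sum_{f\geq0}\Bigl(\frac{e^{-1}}{f!}-\frac{e^{-(1+\theta)}(1+\theta)^f}{f!}\Bigr)_+ .
\]
The right-hand side is $d_{\textup{T.V.}}(\Poiss(1+\theta),\Poiss(1))$.
\end{proof}

Because the terms of \eqref{split} are nonnegative, the argument also determines the separation distance $\operatorname{sep}(t)=1-\min_\sigma n!\,P^t(\id,\sigma)$. The limit agrees with the one that Francis and Nestoridi \cite{FN} obtained for random transpositions.

\begin{corollary}
For $c$ and $t$ as in Theorem \ref{star}, we have $\operatorname{sep}(t)\to1-e^{-e^{-c}}$.
\end{corollary}

\begin{proof}
Theorem \ref{local} with $f=0$ shows that the minimum is at most $e^{-\theta}+o(1)$. For the reverse bound we apply Lemma \ref{window} to \eqref{split}. If $\fix(\sigma)\leq\sqrt n$, the term $U=\emptyset$ alone is $e^{-\theta}+o(1)$. Otherwise there are more than $\sqrt n$ terms with $|U|=1$, and each is at least $\theta e^{-2\theta}-o(1)$. Both estimates are uniform in $\sigma$.
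\end{proof}

\section{Open Questions}\label{op}

\subsection{Random transpositions}
The comparison in \cite{N} carries information from random transpositions to star transpositions. Since the star shuffle can be analyzed without characters, it is natural to try to go in the other direction.

\begin{op}
Can Teyssier's theorem be deduced from Theorem \ref{local} by a direct coupling of the two shuffles?
\end{op}

\subsection{Sums of Jucys--Murphy elements}
The shuffles studied in \cite{AN} interpolate between star transpositions and random transpositions, and their limit profiles were obtained there by comparison.

\begin{op}
Is there an analogue of Lemma \ref{main} for the walk generated by the transpositions that meet a fixed set of $k$ positions?
\end{op}

\end{document}
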